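# Extreme Spin Squeezing from Sublogarithmically Many Pulses in Nearly Minimal Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-axis twisting (OAT) of $N$ spins squeezes only to $\xi_R^2\propto N^{-2/3}$. Control pulses can improve on this, but known schemes pay with many pulses or with a long evolution. We prove that both costs can be small at once. For every $\epsilon>0$ and all large $N$, at most $(\ln N)^\epsilon$ rectangular pulses produce Heisenberg-limited squeezing, $\xi_R^2\le 2.9/N$, in a time $\chi T\le N^{-1+\epsilon}$. The exponent $-1$ is optimal, and for small $\epsilon$ the time is much shorter than the optimal squeezing time of OAT itself. The scheme rests on an exact identity that builds an aberration-free lens in the azimuthal angle from two lenses of much smaller aperture.

---

Spin squeezing (SS) reduces the projection noise of an atomic ensemble below that of a coherent spin state (CSS) [1,2]. Its benefit for Ramsey interferometry is measured by $\xi_R^2=N(\Delta J_\perp)^2_{\min}/|\langle\mathbf J\rangle|^2$, and extreme SS means Heisenberg scaling, $\xi_R^2\propto1/N$. Two-axis counter-twisting (TACT) reaches this scaling [1]. The more accessible OAT interaction $\chi J_z^2$ [3] stops at $N^{-2/3}$, after a time $\chi t\propto N^{-2/3}$. OAT can be converted into TACT by a dense pulse train [4], by higher-order product formulas [5], or by a rapidly modulated drive [6]. A few optimized pulses also help, at the price of a longer evolution [7].

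Three works come closest to the present one. Chen *et al.* [8] extracted pulse rules from deep reinforcement learning. Their simulations, with up to six pulse pairs and $N\le10^4$, fit $\xi_R^2\propto N^{-0.98}$ and $\chi t\propto N^{-0.6}$. Carrasco *et al.* [9] reported Heisenberg scaling in numerical optimizations of a few twists at moderate $N$. Thurtell and Miyake [10] found, from an approximate analysis and numerics, that $k$ twists give $\xi_R^2\propto N^{-1+3^{-k}}$. Their last twist takes $\chi t\propto N^{-2/3^k}$, which approaches order one as the squeezing approaches the Heisenberg limit. These results leave open whether extreme SS can be both fast and cheap in pulses as $N$ grows.

A useful viewpoint comes from optics. Near the equator of the Bloch sphere, twisting acts as free propagation in the azimuth $\phi$, and a small rotation acts as a lens with the sinusoidal profile $\cos\phi$. Related analogies, including the correction of aberrations, have been developed for spin lenses [11] and Fock-space lenses [12]. Fast extreme SS demands a lens that is parabolic over an aperture of order one, to a relative accuracy of about $1/N$. Removing the aberrations one order at a time takes of order $\ln N$ corrections.

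In this paper we show that far fewer operations suffice. We consider the Hamiltonian

$$H=\chi J_z^2+\Omega_x(t)J_x+\Omega_y(t)J_y \tag{1}$$

with fixed $\chi>0$, acting on the CSS $\Psi_0$ polarized along $x$. A *pulse* is a time interval during which the drive is a nonzero constant. The drive vanishes between pulses, and the time $T$ includes the pulse durations.

**Theorem.** *For every $\epsilon>0$ there is an $N_0$ such that, for all $N\ge N_0$, a sequence of at most $(\ln N)^\epsilon$ pulses prepares a state with*

$$\xi_R^2\le\frac{2.9}{N}\qquad\text{in a time}\qquad \chi T\le N^{-1+\epsilon}. \tag{2}$$

Letting $\epsilon$ decrease slowly with $N$ gives $(\ln N)^{o(1)}$ pulses and $\chi T=N^{-1+o(1)}$. The time exponent cannot be improved, since any drive that reaches $\xi_R^2=O(1/N)$ needs $N\chi T\ge\ln N-O(1)$. We describe the scheme here and give the full proof in the Supplementary Material.

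We use two kinds of pulses. Short pulses rotate the spin. Long pulses lock it: a strong constant drive along $y$ averages $\chi J_z^2$ to $-\chi J_y^2/2$ plus a constant, as in the magic echo [13]. One locking pulse between two $\pi/2$ rotations therefore twists backwards about $z$.

With $p=J_z$ conjugate to $\phi$, define the *drift*, the *kick* and the ideal *lens*,

$$D(\theta)=e^{-i\theta p^2/2},\qquad e^{iV(\phi)},\qquad C(a)=e^{ia\phi^2/2}, \tag{3}$$

where $V$ is a real trigonometric polynomial. Drifts of either sign are twists. A weak kick of bounded degree costs a bounded number of pulses, by commutator synthesis [14]. The lens is not periodic in $\phi$ and is not directly available.

The central observation is that, for **any** kick $K$,

$$C(a)=F^\dagger D(-a\theta^2)F,\qquad F=C(-1/\theta)\,D(\theta)\,K. \tag{4}$$

Indeed, $D(\theta)^\dagger(p-\phi/\theta)D(\theta)=-\phi/\theta$, and $K$ commutes with $\phi$. Hence $F^\dagger pF=-\phi/\theta$, which gives Eq. (4).

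We choose $K$ to be an imperfect lens that focuses an aperture $L$ down to $L^q$, where $q$ is a large fixed integer. Its aberrations cancel exactly in Eq. (4). The two ideal lenses on the right-hand side then have to work only on the aperture $L^q$, and we replace each of them by the same construction. After $\log_q\ln N+O(1)$ levels, the aperture is an inverse power of $N$, and a single kick is accurate enough. Each level doubles the cost, so the total is $O((\ln N)^{1/\log_2q})$ gates. The shrinking of the aperture generalizes the cubic law behind the exponents of Ref. [10]. The exact cancellation in Eq. (4) is what allows every twist to be short.

Ideal lenses and drifts can magnify the CSS along the equator without distortion. Magnification alone does not suffice, because the Gaussian tails would leave the aperture and spoil the variance. We therefore first reshape the packet so that it fits inside the arc $|\phi|<\pi$. Its final profile is close to $\cos(\phi/2)+\frac15\cos(3\phi/2)$, which sets the constant in Eq. (2).

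The theorem is asymptotic and concerns unitary dynamics. We have not optimized $N_0$ or the Rabi frequency, for which $\chi N^7$ suffices, and we claim no advantage at the particle numbers simulated in Ref. [8]. Compared with that work, we also use a second drive phase and the locking pulses, which span many Rabi cycles. Where the sign of $\chi$ can be switched, as in optical cavities [15], locking is unnecessary and all pulses are short rotations. We do not know whether Eq. (2) holds with this pulse count for a fixed sign of $\chi$ and short pulses only, nor whether the count is optimal.

In conclusion, OAT with a piecewise-constant drive reaches Heisenberg scaling in nearly minimal time, with a number of pulses that grows more slowly than any power of $\ln N$.

---

# Supplementary Material

This supplement proves the theorem. Sections I–III work on $L^2(\mathbb R)$ with $p=-i\partial_\phi$. They construct the lens, the target wave packet, and a gate sequence that prepares it. Section IV turns the gates into pulses on the spin. Section V evaluates the squeezing and proves the lower bound on the time.

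We may assume $\epsilon\le1/2$, and we set

$$j=N/2,\qquad \delta=\epsilon/5,\qquad P_0=N^{1-3\delta}\ge N^{0.7}.$$

Throughout, $N$ is large, constants may depend on $\epsilon$, and global phases are dropped. *Negligible* means $O(N^{-k})$ for every $k$.

A *word* is a product of drifts and kicks. It is *admissible* if:

- it has $O((\ln N)^{2\delta})$ gates;
- all drifts have $|\theta|\le N^{-1+4\delta}$;
- all kicks have bounded degree and coefficients $O(N^{1-2\delta})$.

Lemma 2 below supplies a constant $b\in(1,\pi)$. Fix $L_0\in(b,\pi)$ and $\rho\in(1,2]$ with $\rho L_0<\pi$. Let $\zeta$ be an even smooth function with $0\le\zeta\le1$, equal to 1 on $[-1,1]$ and to 0 outside $[-\rho,\rho]$.

We will use the following consequence of the triangle inequality. If $F,\tilde F,Y$ are unitary and $G=F^\dagger YF$, then

$$\|(\tilde F^\dagger Y\tilde F-G)\psi\|\le\|(\tilde F-F)\psi\|+\|(\tilde F-F)G\psi\|. \tag{S1}$$

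## I. Recursive construction of the lens

**Lemma 1.** *For $|a|\le P_0$ there is an admissible word $\tilde C(a)$ with $O((\ln N)^\delta)$ gates such that, for every $\psi$,*

$$\|(\tilde C(a)-C(a))\psi\|\le N^{-9}\|\psi\|+2\|1_{|\phi|>L_0}\psi\|+2\|1_{|p|>P_0}\psi\|.$$

*Proof. Imperfect lenses.* Let $c_q=4^{-q}\binom{2q}{q}\ge1/(2\sqrt q)$ be the mean of $\sin^{2q}(y/2)$. Define

$$r_q(\phi)=\frac1{c_q}\int_0^\phi\sin^{2q}\frac y2\,dy,\qquad S_q(\phi)=\int_0^\phi[y-r_q(y)]\,dy .$$

The function $S_q''$ is an even trigonometric polynomial with zero mean, so $S_q$ is a trigonometric polynomial of degree $q$. For $|\phi|\le\pi$,

$$|r_q(\phi)|\le|\phi|\,(\phi/2)^{2q},\qquad |r_q(\phi)|\le2\pi\sqrt q\,\sin^{2q}(\phi/2). \tag{S2}$$

Fix $q\ge2^{1/\delta}$ so large that the second bound is at most $1/8$ at $\phi=\rho L_0$.

*Scales.* Set

$$L_1=\tfrac12,\qquad L_{n+1}=L_n^q\ \ (n\ge1),\qquad \theta_n=\frac{L_{n+1}}{24P_n},\qquad P_{n+1}=\frac8{\theta_n}.$$

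Equation (S2) gives, for all $n\ge0$,

$$|r_q(\phi)|\le L_{n+1}/4\qquad\text{for }|\phi|\le\rho L_n. \tag{S3}$$

Let $R$ be the first index with $L_R\le N^{-\delta/(4q)}$. Then $L_R\ge N^{-\delta/4}$ and $q^R=O(\ln N)$, so $2^R=O((\ln N)^\delta)$. Since $\prod_{n=1}^RL_n\ge L_R^2$,

$$P_R\le192^RN^{\delta/2}P_0\le N^{1-2\delta}.$$

*Focusing.* Put $B_n=\zeta(\phi/L_n)\,\zeta(p/P_n)$ and $K_n=e^{-iS_q(\phi)/\theta_n}$. We claim that for $n<R$ and $|a|\le P_n$,

$$\|(1-B_{n+1})D(\theta_n)K_nC(a)B_n\|\le N^{-10}. \tag{S4}$$

The vector $B_n\psi$ is a superposition of the functions $\zeta(\phi/L_n)e^{ik\phi}$ with $|k|\le2P_n$. Its coefficient function has $L^1$ norm $O(\sqrt{P_n})\|\psi\|$. It therefore suffices to show that the image of each such function has negligible norm in the region $|\phi|>L_{n+1}$ and in the region $|p|>P_{n+1}$.

Write $\theta=\theta_n$. On the support of the cutoff, $\theta|k+a\phi|\le6\theta P_n=L_{n+1}/4$. Up to a prefactor at most $\theta^{-1/2}$, the position amplitude at $y$ and the momentum amplitude at $y/\theta$ both have the form $\int\zeta(\phi/L_n)e^{i\Phi/\theta}d\phi$. The two phases satisfy, respectively,

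$$\Phi'=r_q(\phi)+\theta(k+a\phi)-y,\qquad \Phi'=r_q(\phi)-\phi+\theta(k+a\phi)-y .$$

By Eq. (S3), $|\Phi'|\ge|y|/2$ in the first case when $|y|\ge L_{n+1}$, and in the second when $|y|\ge8$. Higher derivatives of $\Phi$ are bounded uniformly in $n$ and $N$.

Each integration by parts thus gains a factor $O(\theta/(|y|L_{n+1}))$. We have $\theta\ge1/N$ and $\theta/L_{n+1}^2=1/(24P_nL_{n+1})\le N^{-1/2}$. Integrating by parts sufficiently often proves Eq. (S4).

*Recursion.* For $|a|\le P_R$, let $\tilde C_R(a)=e^{iaS_Q(\phi)}$. For $n<R$ and $|a|\le P_n$, let

$$\tilde C_n(a)=\tilde F_n^\dagger D(-a\theta_n^2)\tilde F_n,\qquad \tilde F_n=\tilde C_{n+1}(-1/\theta_n)\,D(\theta_n)\,K_n .$$

This is well defined because $1/\theta_n\le P_{n+1}$. Define the errors

$$e_n=\sup_{|a|\le P_n}\|(\tilde C_n(a)-C(a))B_n\|.$$

By Eq. (S2), $e_R\le4P_RL_R^{2Q+2}$. This is at most $N^{-10}$ for a large enough $Q$, independent of $N$.

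Apply Eq. (S1) to the identity (4), and use Eq. (S4) once with $C(0)$ and once with $C(a)$. This gives $e_n\le2e_{n+1}+4N^{-10}$, and hence $e_0\le N^{-9}$.

The gate counts obey $t_n=2t_{n+1}+5$, so $t_0=O(2^R)$. All drifts have $|\theta|\le1/P_0$, and all kick coefficients are $O(P_R)$. Take $\tilde C=\tilde C_0$ and write $\psi=B_0\psi+(1-B_0)\psi$ to obtain the stated bound. ∎

## II. Shaping the wave packet

Let $g(u)=(2\pi)^{-1/4}e^{-u^2/4}$. Define the unitary magnification and Fourier transform by

$$M(\lambda)\gamma(\phi)=\lambda^{-1/2}\gamma(\phi/\lambda),\qquad \mathcal F_\kappa\gamma(\phi)=\sqrt{\frac{\kappa}{2\pi}}\int e^{i\kappa\phi u}\gamma(u)\,du .$$

To compare functions with spin states, let $\hat\psi$ be the unitary Fourier transform of $\psi$, and set

$$\Sigma\psi=\sum_{m\in j+\mathbb Z}\hat\psi(m)|m\rangle .$$

The spin space is the subspace $|m|\le j$ of $\ell^2(j+\mathbb Z)$.

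*Initial state.* The CSS has amplitudes $2^{-j}\binom{N}{j+m}^{1/2}$. For $|m|\le\sqrt N\ln N$, Stirling's series expresses them, with error $O(N^{-11})$, as $(2/\pi N)^{1/4}e^{-m^2/N}$ times an even polynomial in $m/\sqrt N$. This polynomial has fixed degree, and its coefficients differ from those of the constant 1 by $O(1/N)$. For larger $|m|$, both expressions have negligible norm. Transforming back to $\phi$ gives

$$\|\Psi_0-\Sigma\psi_0\|\le N^{-10},\qquad\psi_0=M(N^{-1/2})g_N, \tag{S5}$$

where $g_N/g$ is again an even polynomial of fixed degree, equal to $1+O(1/N)$ coefficientwise.

**Lemma 2.** *There are $b\in(1,\pi)$ and an odd diffeomorphism $w:(-b,b)\to\mathbb R$, equal to $\tan(\pi\phi/2b)$ near $\pm b$, such that $f=\sqrt{w'}\,g(w)$ satisfies*

$$\frac{4\int f'^2\,d\phi}{\left(\int f^2\cos\phi\,d\phi\right)^2}<2.89. \tag{S6}$$

*Proof.* Let $f_0\propto\cos(\phi/2)+\frac15\cos(3\phi/2)$ be normalized on $[-\pi,\pi]$. It is nonnegative and vanishes at $\pm\pi$. We have $\int f_0'^2=17/52$ and $\int f_0^2\cos\phi=35/52$, so its ratio (S6) equals $3536/1225<2.887$.

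The ratio is continuous in the Sobolev norm $H^1$. Approximate $f_0$ by a normalized, even, nonnegative smooth function $f_1$ with compact support in some $(-b,b)$, where $1<b<\pi$.

Let $w_2=\tan(\pi\phi/2b)$ and $f_2=\sqrt{w_2'}\,g(w_2)$. The function $f_2$ is positive and vanishes to all orders at $\pm b$. So there is an even smooth function $\eta>0$, equal to 1 near $\pm b$, for which $\eta f_2$ is as small as we like in $H^1$.

Take $f=\kappa f_1+\eta f_2$, with $\kappa\approx1$ fixed by normalization, and define $w$ by $\int_{-\infty}^{w(\phi)}g^2=\int_{-b}^{\phi}f^2$. Near $\pm b$ we have $f=f_2$, and hence $w=w_2$. ∎

The inverse $v=w^{-1}$ satisfies $|v|<b$, and all its derivatives are bounded. Set

$$U=\ln\ln N,\qquad\sigma=(\ln N)^4,\qquad n_F=\lceil(\ln N)^\delta\rceil .$$

Let $v_N$ be the first $n_F$ terms of the sine series of $v(u)\zeta(u/U)$ on $[-2U,2U]$. Let $w_N$ be the first $n_F$ terms of the sine series of $w\,\zeta(w/U)$, extended by zero to $[-\pi,\pi]$.

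Each derivative of these two cut-off functions is bounded by a power of $U$. This has two consequences.

- The truncation errors, and any fixed derivative of them, are smaller than every power of $1/\ln N$. In particular, $|v_N|\le b+o(1)$, and $v_N'$ and $v_N''$ are uniformly bounded.
- The sum of the absolute Fourier coefficients, weighted by any fixed power of the frequency, is $U^{O(1)}$.

Let $V_N$ and $W_N$ be the antiderivatives of $v_N$ and $w_N$. Each is a sum of $n_F$ cosines. Our target is the even function

$$\varphi=e^{-i\sigma W_N}\,\mathcal F_\sigma\,e^{-i\sigma V_N}g_N. \tag{S7}$$

**Lemma 3.** *The norm $\|1_{|\phi|>L_0}\varphi\|$ is negligible. As $N\to\infty$,*

$$\|p\varphi\|^2\to\int f'^2\,d\phi,\qquad \langle\varphi|e^{i\phi}|\varphi\rangle\to\int f^2\cos\phi\,d\phi .$$

*Proof. Tails.* Let $\gamma=e^{-i\sigma V_N}g_N$ and $\tau=\sigma^{-1/2}$. A contour shift gives

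$$\|e^{\pm\sqrt\sigma\,\phi}\varphi\|=\|\gamma(\cdot\pm i\tau)\|.$$

The frequencies in $V_N$ are at most $1/\tau$, so $|\mathrm{Im}\,V_N(u\pm i\tau)|\le\tau(b+o(1))+\tau^2U^{O(1)}$. The norms above are therefore at most $e^{(b+o(1))\sqrt\sigma}$. The tail beyond $L_0$ is then at most $\exp[-(L_0-b-o(1))\ln^2N]$, which is negligible.

*Moments.* We have $e^{ik\phi}\mathcal F_\sigma\gamma=\mathcal F_\sigma\,\gamma(\cdot-k/\sigma)$ and

$$\gamma(u-k/\sigma)=e^{-i\sigma V_N(u)}\exp\!\Big[ik\int_0^1v_N(u-kt/\sigma)\,dt\Big]\,g_N(u-k/\sigma).$$

Expand the last two factors to first order in $1/\sigma$. The remainder has $L^2$ norm $O((1+k^4)/\sigma^2)$. For a trigonometric polynomial $y(\phi)=\sum_k y_ke^{ik\phi}$, summing over $k$ gives

$$y(\phi)\mathcal F_\sigma\gamma=\mathcal F_\sigma e^{-i\sigma V_N}\Big\{y(v_N)g_N+\frac i\sigma\Big[y'(v_N)g_N'+\tfrac12v_N'\,y''(v_N)g_N\Big]\Big\}+O\Big(\sigma^{-2}\sum_k|y_k|(1+k^4)\Big).$$

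Taking $y=e^{i\phi}$ yields $\langle\varphi|e^{i\phi}|\varphi\rangle\to\int e^{iv}g^2\,du=\int f^2\cos\phi\,d\phi$.

Next take $y=w_N$, and use $p\mathcal F_\sigma=\sigma\mathcal F_\sigma u$. This yields

$$\|p\varphi\|=\Big\|\sigma[u-w_N(v_N)]g_N-i\big[w_N'(v_N)g_N'+\tfrac12v_N'\,w_N''(v_N)g_N\big]\Big\|+o(1).$$

The region $|u|>U$ contributes at most $\sigma U^{O(1)}e^{-U^2/5}=o(1)$. For $|u|\le U$, we may replace $v_N,w_N,g_N$ by $v,w,g$ with error $o(1)$, and the first term then vanishes. Hence

$$\|p\varphi\|^2\to\int\big[w'(v)g'+\tfrac12v'w''(v)g\big]^2du=\int f'^2\,d\phi,$$

where the last step is the substitution $u=w(\phi)$. ∎

## III. Gate sequence for the target state

**Lemma 4.** *There is an admissible word $\mathcal W$ with $\|\mathcal W\psi_0-\varphi\|\le N^{-8}$.*

*Proof.* We first prepare $\varphi$ exactly, using drifts, kicks and $O(n_F)$ ideal lenses. We then replace each lens by the word of Lemma 1. We use two standard identities of Fourier optics,

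$$M(\lambda)=C(-P_0/\lambda)\,D(\theta)\,C(P_0)\,D(-\theta/\lambda),\qquad\theta=\frac{\lambda-1}{P_0}, \tag{S8}$$

$$\mathcal F_{P_0}=C(P_0)\,D(-1/P_0)\,C(P_0). \tag{S9}$$

Both follow from the action of the gates on $\phi$ and $p$.

We build the factors of Eq. (S7) one cosine at a time, and keep the state in the form $M(N^{-1/2})\gamma$ between steps. Every intermediate $\gamma$ satisfies $\|u^kp_u^l\gamma\|\le N^{o(1)}$ for fixed $k,l$, where $p_u=-i\partial_u$. The reason is that $\sigma$, and every fixed derivative of the phases applied, are bounded by powers of $\ln N$.

At the input of each lens, $\phi$ and $p/P_0$ are linear combinations of $u$ and $p_u$. Call the lens *safe* if all four coefficients are at most $N^{-c}$ in magnitude, for some constant $c>0$. Markov's inequality for high moments then shows that both tails in Lemma 1 are negligible.

*Magnification.* Consider $M(\Lambda)$ acting on $M(N^{-1/2})\gamma$, where $N^\delta\le\Lambda\le N^{1/2+o(1)}$. Split it into $\lceil1/\delta\rceil$ equal factors $M(\lambda)$, so that $N^{\delta^2/2}\le\lambda\le N^\delta$, and use Eq. (S8) for each. All drifts then satisfy $|\theta|\le N^{-1+4\delta}$.

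One such factor acts on $M(\ell)\gamma$, with $N^{-1/2}\le\ell\le N^{o(1)}/\lambda$. Its two lenses receive

$$(\phi,p)=\Big(\ell u-\frac{\theta p_u}{\lambda\ell},\ \frac{p_u}\ell\Big)\qquad\text{and}\qquad(\phi,p)=\Big(\lambda\ell u,\ P_0\ell u+\frac{p_u}{\lambda\ell}\Big).$$

Since $\theta/\lambda\le1/P_0\le N^{-0.7}$, every lens is safe except possibly the very last one. There only the position, $\phi=\Lambda N^{-1/2}u$, can violate the condition.

Three operations are needed.

(a) *Cosines.* The map $\gamma\mapsto e^{iA\cos\omega u}\gamma$ is implemented by $M(\Lambda)^\dagger e^{iA\cos\phi}M(\Lambda)$ with $\Lambda=\omega\sqrt N=N^{1/2+o(1)}$. The last lens of $M(\Lambda)$ commutes with the kick and cancels against its inverse, so we omit both. The remaining lenses are safe. We implement the second half by the inverse word, and Eq. (S1) bounds the error.

(b) *Fourier transform.* The map $\gamma\mapsto\mathcal F_\sigma\gamma$ is implemented by $\mathcal F_{\sigma N}=\mathcal F_{P_0}M(\sigma N^{3\delta})$. The magnification ends at the scale $\ell=\sigma N^{-1/2+3\delta}\le N^{-0.2+o(1)}$, so all its lenses are safe. The two lenses in Eq. (S9) receive $(\ell u,\ p_u/\ell)$ and $(-p_u/(P_0\ell),\ P_0\ell u+p_u/\ell)$, and are safe as well.

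(c) *Final magnification.* We apply $M(\sqrt N)$. Its last lens receives a state with the position distribution of $\varphi$, whose tail beyond $L_0$ is negligible by Lemma 3.

Thus each of the $O(n_F)$ replacements causes an error $O(N^{-9})$, and errors of unitary gates add. The resulting word has $O(n_F(\ln N)^\delta)=O((\ln N)^{2\delta})$ gates. ∎

## IV. From gates to pulses

Words also act on $\ell^2(j+\mathbb Z)$, with $p|m\rangle=m|m\rangle$ and with $e^{i\phi}$ represented by the shift $E|m\rangle=|m+1\rangle$. With this convention, $\Sigma\mathcal W=\mathcal W\Sigma$ exactly.

Put $h=1/(j+\frac12)$, $(X,Y,Z)=h(J_x,J_y,J_z)$ and $X_+=X+iY$. Let $T_n$ be the Taylor polynomial of degree $n$ of $(1-t)^{-1/2}$, and define

$$\tilde E=X_+\,T_n\big((Z+h/2)^2\big).$$

With $t=h^2(m+\frac12)^2$, we have $\tilde E|m\rangle=\sqrt{1-t}\,T_n(t)|m+1\rangle$. The Taylor coefficients decrease, so $0\le1-\sqrt{1-t}\,T_n(t)\le t^{n+1}$ on $[0,1]$. Extending $\tilde E$ by zero outside the spin space, we obtain for all $m$

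$$\|(E-\tilde E)|m\rangle\|\le\big(h|m+\tfrac12|\big)^{2n+2}. \tag{S10}$$

**Lemma 5.** *Let $\tilde V=\sum_{k\ge1}(\nu_k\tilde E^k+\mathrm{h.c.})$ have bounded degree, with $n$ fixed and $\nu_k=O(N^{1-2\delta})$. Then $e^{i\tilde V}$ is within $N^{-10}$, in operator norm, of a product of $O(1)$ gates $e^{-icJ_x}$, $e^{-icJ_y}$ and $e^{-ichJ_z^2}$ with $|c|\le1$.*

*Proof. Lie algebra.* Use the bracket $\{A,B\}=-i[A,B]/h$ and the generators $G_1=X$, $G_2=Y$, $G_3=Z^2$. By the Leibniz rule, any fixed nested bracket is a polynomial in $X,Y,Z$, so its norm is bounded uniformly in $N$. The relations

$$[Z^2,X_+^kZ^l]=kh\,X_+^k(2Z+kh)Z^l,\qquad[X_+^kZ,X_+]=hX_+^{k+1}$$

show inductively that every $X_+^kZ^l$ with $k\ge1$ is a complex Lie polynomial in the $G_i$, with coefficients polynomial in $h$. Each $\tilde E^k$ is a combination of such terms.

Taking Hermitian parts, $-h\tilde V$ is a real Lie polynomial of bounded degree $d$, with coefficients $O(N^{-2\delta})$. Set $s=N^{-2\delta/d}$. Then $-h\tilde V=\mathcal L(s)$, where $\mathcal L(t)=\sum_{l=1}^dt^l\mathcal L_l$ and each $\mathcal L_l$ is homogeneous of degree $l$ with bounded coefficients.

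*Formal product.* Fix an order $r$ and regard the $G_i$ as free variables. There are $O(1)$ bounded real numbers $c_i$ such that

$$\prod_ie^{tc_iG_{a_i}}=e^{\mathcal L(t)}+O(t^{r+1})$$

as formal series. Indeed, by the Baker–Campbell–Hausdorff formula, the lowest-degree discrepancy is a combination of nested brackets. Each such bracket is the leading term of an iterated group commutator, so the discrepancy can be removed degree by degree.

*Error.* We follow the commutator-scaling method of Ref. [16]. Let

$$\mathcal G(t)=e^{i\mathcal L(t)/h}\prod_ie^{-itc_iG_{a_i}/h}.$$

Its generator $ih\,\dot{\mathcal G}\mathcal G^\dagger$ is a sum of Lie polynomials, each conjugated by a bounded number of the factors of $\mathcal G$. The derivative of the first factor contributes an average of such terms, by Duhamel's formula.

Expand the conjugations from the innermost outward, using Taylor's formula

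$$\Big\|e^{-iA/h}Be^{iA/h}-\sum_{l<r}\frac{\{A,\cdot\}^lB}{l!}\Big\|\le\frac{\|\{A,\cdot\}^rB\|}{r!}.$$

In each case $A$ is a Lie polynomial with coefficients $O(t)$. Every remainder is therefore $O(t^r)$, and its norm is unchanged by the outer conjugations. The terms of order below $t^r$ cancel by the formal identity.

Hence $\|\mathcal G(s)-1\|=O(s^{r+1}/h)$, which is at most $N^{-10}$ for a large fixed $r$. ∎

**Lemma 6.** *For every admissible word $\mathcal W$, there is a sequence of at most $(\ln N)^\epsilon$ pulses, with $\chi T\le N^{-1+\epsilon}$, whose final state $\Psi$ satisfies $\|\Psi-\mathcal W\Psi_0\|=O(N^{-3})$.*

*Proof. Momentum bound.* Let $\Gamma=N^{1-\delta}$ and $\|\psi\|_*=\|e^{|p|/\Gamma}\psi\|$. The binomial distribution gives

$$\|\Psi_0\|_*^2\le2\cosh^N(1/\Gamma)=O(1).$$

Drifts preserve this norm. Conjugation by $e^{|p|/\Gamma}$ changes $V=\sum_k\nu_kE^k$ by an operator of norm at most $\sum_k|\nu_k|(e^{|k|/\Gamma}-1)=O(N^{-\delta})$. A kick, or any fraction of it, therefore multiplies $\|\psi\|_*$ by at most $e^{O(N^{-\delta})}$. So $\|\psi\|_*=O(1)$ throughout the ideal word.

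*Kicks.* Drop the constant term of $V$ and replace $E$ by $\tilde E$. By Eq. (S10),

$$\|(V-\tilde V)\psi\|=O\big(N(h\Gamma)^{2n+2}\big)\|\psi\|_* .$$

Since $h\Gamma\le2N^{-\delta}$, this is $O(N^{-10})$ for a large fixed $n$. By Duhamel's formula, replacing $e^{iV}$ by $e^{i\tilde V}$ causes an error of the same order.

Lemma 5 now reduces the word to $O((\ln N)^{2\delta})$ rotations and twists of either sign. Every twisting angle is $O(N^{-1+4\delta})$.

*Pulses.* Take the Rabi frequency $\Omega=\chi N^7$. A positive twist is free evolution. A rotation is one pulse, with error $O(\chi j^2/\Omega)$.

For a negative twist, drive along $y$ for a time $t$, rounded to a multiple of $4\pi/\Omega$. In the rotating frame, the interaction averages over each period to

$$\tfrac\chi2(J_z^2+J_x^2)=\tfrac\chi2\big[j(j+1)-J_y^2\big].$$

The Dyson series bounds the error per period by $O((\chi j^2/\Omega)^2)$. The pulse therefore gives $e^{i\chi tJ_y^2/2}$ with error $O(\chi^2j^4t/\Omega+\chi j^2/\Omega)=O(N^{-3.5})$. Two $\pi/2$ pulses about $x$ convert this into $e^{i\chi tJ_z^2/2}$.

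Adding the errors, durations and pulse counts proves the lemma, since $\epsilon=5\delta$. ∎

## V. Squeezing coefficient and minimal time

*Proof of the theorem.* Apply Lemma 6 to the word of Lemma 4, and put $\tilde\varphi=\zeta(\phi/L_0)\varphi$. By Lemmas 3 and 4, $\|\mathcal W\psi_0-\tilde\varphi\|=O(N^{-8})$.

Comparing $|\hat\psi(m)|^2$ with its average over a unit interval gives the sampling bound

$$\|\Sigma\psi\|^2\le\|\psi\|^2+2\|\psi\|\,\|\phi\psi\|.$$

A kick raises $\|p\psi\|$ by at most $N\|\psi\|$, and a drift raises $\|\phi\psi\|$ by at most $|\theta|\,\|p\psi\|$. Hence $\|\phi\,\mathcal W\psi_0\|\le N^2$. Applying the sampling bound to $\mathcal W\psi_0-\tilde\varphi$, and using Eq. (S5), we find

$$\|\Psi-\Sigma\tilde\varphi\|=O(N^{-3}).$$

On functions supported in $(-\pi,\pi)$, such as $\tilde\varphi$, the map $\Sigma$ is an isometry. It takes $p$ to $p$ and $e^{i\phi}$ to $E$. Lemma 3 therefore gives

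$$\|J_z\Psi\|^2\le\int f'^2\,d\phi+o(1),\qquad\langle\Psi|E|\Psi\rangle=\int f^2\cos\phi\,d\phi+o(1).$$

The matrix elements of $J_+$ differ from $j+\frac12$ by at most $|m+\frac12|$. Thus $\langle J_+\rangle=(j+\frac12)\langle E\rangle+O(1)$, and

$$|\langle\mathbf J\rangle|\ge\frac N2\Big(\int f^2\cos\phi\,d\phi-o(1)\Big).$$

Because $\tilde\varphi$ is even, $\langle J_z\rangle=O(N^{-2})$. Some direction perpendicular to the mean spin therefore lies within $O(N^{-3})$ of the $z$ axis, and $(\Delta J_\perp)_{\min}\le\|J_z\Psi\|+o(1)$. By Eq. (S6),

$$N\xi_R^2\le\frac{4\int f'^2\,d\phi}{\left(\int f^2\cos\phi\,d\phi\right)^2}+o(1)<2.9$$

for large $N$. ∎

*Lower bound on the time.* This is a standard variance-growth argument, included for completeness. Let $\mathcal V=j(j+1)-|\langle\mathbf J\rangle|^2$ be the sum of the three spin variances, so that $\mathcal V(0)=N/2$. The drive only rotates $\langle\mathbf J\rangle$. For any $\Omega_x(t)$ and $\Omega_y(t)$, Eq. (1) therefore gives

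$$\dot{\mathcal V}=4\chi\,\mathrm{Cov}\big(\langle J_x\rangle J_y-\langle J_y\rangle J_x,\ J_z\big)\le2\chi j\,\mathcal V=N\chi\mathcal V,$$

where Cov is the symmetrized covariance. The uncertainty relation for the two transverse components implies

$$\xi_R^2\ge\frac{N}{4\mathcal V}\ge\tfrac12e^{-N\chi T}.$$

Reaching $\xi_R^2\le c/N$ thus requires $N\chi T\ge\ln(N/2c)$, so the time exponent in Eq. (2) is optimal.
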